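\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Sym}{\mathcal{S}^\bullet}
\newcommand{\cpl}{\mathrm{cpl}}
\newcommand{\skal}[2]{\langle #1 \,|\, #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\title{Convergent Star Products from a Parseval Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Sch\"otz and Waldmann proved that the exponential star product of a
  continuous bilinear form on a projective limit of pre-Hilbert spaces is
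  continuous, and that it converges absolutely on the completed symmetric
  algebra. We give a short, self-contained proof of this theorem. The
  binomial formula yields an exact expression for the sum of the squared
  seminorms of all derivatives of a polynomial. Two applications of the
  Cauchy-Schwarz inequality then bound the whole star product series. The
  resulting estimate is sharp.
\end{abstract}

\tableofcontents

\section{Introduction}

In deformation quantization \cite{bayen} one obtains the canonical
commutation relations by deforming the product of polynomials on a phase
space. For a constant Poisson structure the new product is
\begin{equation*}
  f \star g
  = \sum_{t=0}^\infty \frac{1}{t!}
  \sum_{i,j} \Lambda^{i_1j_1} \cdots \Lambda^{i_tj_t}\,
  (\partial_{i_1} \cdots \partial_{i_t} f)\,
  (\partial_{j_1} \cdots \partial_{j_t} g),
\end{equation*}
where the matrix $\Lambda$ encodes the Poisson bracket, the ordering and
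Planck's constant. On polynomials the series terminates. To reach further
observables, exponentials for instance, one looks for a topology in which
$\star$ is continuous and completes. For field theory the estimates must
not depend on the number of variables.

In finite dimensions, convergence on spaces of entire functions was
studied by Omori, Maeda, Miyazaki and Yoshioka \cite{omori}. Waldmann
\cite{waldmann} treated the symmetric algebra over an arbitrary locally
convex space $V$ by means of projective tensor powers, see \cite{survey}
for an overview and \cite{heins} for a recent complex-analytic description
of these topologies. If the topology of $V$ comes from Hilbert seminorms,
one can use Hilbert tensor powers instead, which in general gives a larger
completion. The main theorem of Sch\"otz and Waldmann
\cite[Thm.~2.13]{sw} says that the star product is still continuous, and
that its series converges absolutely on this completion for every complex
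value of the deformation parameter.

Their proof takes place in the projective tensor square of the full tensor
algebra. After estimating the tensor product and the symmetrisation, they
bound a single contraction of two homogeneous tensors, using a normal form
for tensors and a singular value decomposition. This bound is iterated and
then summed over both degrees and over the number of contractions, with
auxiliary weights to make the sums converge.

The purpose of this note is to prove the same theorem without estimating
individual contractions. The star product pairs the derivatives of one
factor with those of the other, and the weighted $\ell^2$-norm of the
family of \emph{all} derivatives can be computed exactly: it is again one
of the defining seminorms. This one identity replaces the normal form, the
singular value decomposition, the projective tensor seminorms, the
iteration and the summations. If
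$\abs{\Lambda(v,w)} \le \norm{v}_\alpha \norm{w}_\beta$ and $C_t$ denotes
the term of order $t$ of the star product, we obtain
\begin{equation*}
  \sum_{t=0}^\infty \norm{C_t(X,Y)}_\gamma
  \le \norm{X}_{2\gamma+\alpha}\, \norm{Y}_{2\gamma+\beta}.
\end{equation*}
Continuity, absolute convergence and holomorphy are all read off from this
inequality.

The ingredients have a history in the theory of Fock spaces. The identity
in Lemma~\ref{lem:parseval} is a coordinate form of the classical
factorization of the Fock space over a direct sum \cite{guichardet}. Its
case $\gamma = 0$, as well as an expression of the contraction through
directional derivatives, occurs in \cite[Sect.~3.3]{sw}, after the
continuity theorem and for a different purpose. The estimate for the
undeformed product in Lemma~\ref{lem:product} is known as an inequality
for Wick products \cite{kss,ls}, see also \cite[Cor.~2.8]{sw} and
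\cite[Prop.~1.2]{ajn}, and we include the standard argument. Among earlier
estimates for deformed products, the closest in spirit are those of the
kernel calculus of quantum probability \cite{lm}, where the Cauchy-Schwarz
inequality is combined with the integral-sum lemma for kernels over a
measure space. For certain commutative products with positive $\Lambda$,
Da Pelo, Lanconelli and Stan \cite{dls} derive sharp $L^p$-estimates from
Lieb's generalization of Young's inequality. Amour, Jager and Nourrigat
\cite{ajn} obtain absolutely convergent composition series for certain
classes of Wick and Weyl symbols. Our proof does not rely on any of these
results.

Section~\ref{sec:construction} contains the definitions and the complete
proof, ending with Theorem~\ref{thm:main}. Section~\ref{sec:examples} is
not needed for the theorem. There we show that the constants are optimal
and consider the case of a Hilbert space.

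\medskip
\noindent
\textbf{Notation:} Vector spaces are complex, and Hermitian forms are
antilinear in the first argument. We write $(\Sym(V), \vee)$ for the
symmetric algebra over $V$, realized by symmetric tensors, and
$\langle X \rangle_0$ for the scalar part of $X \in \Sym(V)$. By
polarisation, the powers $v^k = v^{\otimes k}$ with $v \in V$ and
$k \in \NN_0$ span $\Sym(V)$. Any finite subset of $\Sym(V)$ lies in the
subalgebra $\Sym(W)$ for some finite-dimensional $W \subseteq V$. For a
multi-index $K \in \NN_0^n$ we put $\abs{K} = K_1 + \cdots + K_n$ and
$K! = K_1! \cdots K_n!$, and for $x \in \CC^n$ we put
$x^K = x_1^{K_1} \cdots x_n^{K_n}$ and denote the Euclidean norm by
$\abs{x}$. We allow $n = 0$ and set $0^0 = 1$.

\section{Construction of the Locally Convex Algebra}
\label{sec:construction}

Throughout, $V$ is a Hausdorff locally convex space and $\mathcal{I}_V$ is
the set of continuous positive semi-definite Hermitian forms on $V$. We
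write such a form $\alpha$ as $\skal{\cdot}{\cdot}_\alpha$ and assume that
the seminorms $\norm{v}_\alpha = \skal{v}{v}_\alpha^{1/2}$ define the
topology of $V$. Sums and multiples in an index refer to the forms, so
that
$\norm{v}_{p\alpha+q\beta}^2 = p\norm{v}_\alpha^2 + q\norm{v}_\beta^2$ for
$p, q \ge 0$.

\subsection{Hilbert Seminorms and Derivatives}

We use the topology of \cite[Def.~2.1]{sw}.

\begin{definition}
  A form $\alpha \in \mathcal{I}_V$ is extended to tensors by declaring
  different degrees orthogonal and setting
  $\skal{x_1 \otimes \cdots \otimes x_k}
  {y_1 \otimes \cdots \otimes y_k}_\alpha
  = k! \prod_{m} \skal{x_m}{y_m}_\alpha$.
  We equip $\Sym(V)$ with the resulting seminorms $\norm{\cdot}_\alpha$
  and denote its completion by $\Sym(V)^\cpl$.
\end{definition}

This topology is Hausdorff: on each finite-dimensional $W \subseteq V$
some $\alpha \in \mathcal{I}_V$ is definite, and then so is its extension
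to $\Sym(W)$. On powers the definition reads
\begin{equation}
  \label{eq:powers}
  \skal{v^k}{w^\ell}_\alpha
  = \delta_{k\ell}\, k!\, \skal{v}{w}_\alpha^k .
\end{equation}
In particular, the zero form gives
$\norm{X}_0 = \abs{\langle X \rangle_0}$.

For a linear form $\rho$ on a subspace $W \subseteq V$, let $D_\rho$ be
the derivation of $\Sym(W)$ with $D_\rho v = \rho(v)$ for $v \in W$. These
derivations commute. For a linear map
$a = (a_1, \ldots, a_n)\colon W \to \CC^n$ we put
$D_a^K = D_{a_1}^{K_1} \cdots D_{a_n}^{K_n}$. Since $D_a^K X = 0$ once
$\abs{K}$ exceeds the degree of $X$, all sums over multi-indices below are
finite. Recall also that every positive semi-definite Hermitian form on a
finite-dimensional space can be written as
$\sum_i \overline{a_i(v)}\, a_i(w)$ with finitely many linear forms $a_i$.

\begin{lemma}[Parseval identity]
  \label{lem:parseval}
  Let $\alpha, \gamma \in \mathcal{I}_V$, let $W \subseteq V$ be
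  finite-dimensional, and let $a\colon W \to \CC^n$ be linear with
  $\abs{a(v)} \le \norm{v}_\alpha$ for all $v \in W$. Then
  \begin{equation}
    \label{eq:parseval}
    \sum_{K \in \NN_0^n} \frac{1}{K!} \norm{D_a^K X}_\gamma^2
    \le \norm{X}_{\gamma+\alpha}^2
  \end{equation}
  for all $X \in \Sym(W)$, with equality if
  $\abs{a(v)} = \norm{v}_\alpha$ for all $v \in W$.
\end{lemma}
\begin{proof}
  The form $\skal{v}{w}_\alpha - \sum_i \overline{a_i(v)}\, a_i(w)$ on $W$
  is positive semi-definite, so we can make it vanish by appending further
  components to $a$. This only adds non-negative terms to the left side of
  \eqref{eq:parseval}. Hence it suffices to treat the case of equality.

  For $\abs{K} = t \le k$ we have
  $D_a^K v^k = \frac{k!}{(k-t)!}\, a(v)^K v^{k-t}$, and the multinomial
  formula gives
  $\sum_{\abs{K}=t} \frac{1}{K!} \overline{a(v)^K}\, a(w)^K
  = \frac{1}{t!} \skal{v}{w}_\alpha^t$.
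  By \eqref{eq:powers} and the binomial formula,
  \begin{equation*}
    \sum_K \frac{1}{K!} \skal{D_a^K v^k}{D_a^K w^\ell}_\gamma
    = \delta_{k\ell}\, k! \sum_{t=0}^k \binom{k}{t}
    \skal{v}{w}_\alpha^t\, \skal{v}{w}_\gamma^{k-t}
    = \skal{v^k}{w^\ell}_{\gamma+\alpha}.
  \end{equation*}
  As the powers span $\Sym(W)$, the claim follows by sesquilinearity.
\end{proof}

\subsection{The Undeformed Product}

\begin{lemma}
  \label{lem:product}
  For all $\gamma \in \mathcal{I}_V$ and $X, Y \in \Sym(V)$ one has
  $\norm{X \vee Y}_\gamma \le \norm{X}_{2\gamma} \norm{Y}_{2\gamma}$.
\end{lemma}
\begin{proof}
  Choose a finite-dimensional $W$ with $X, Y \in \Sym(W)$ and a linear map
  $c\colon W \to \CC^n$ with $\abs{c(v)} = \norm{v}_\gamma$. For
  $Z \in \Sym(W)$ put $Z_N = \langle D_c^N Z \rangle_0$.
  Lemma~\ref{lem:parseval}, with $(\lambda\gamma, 0, \sqrt{\lambda}\, c)$
  in place of $(\alpha, \gamma, a)$, shows that
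  $\norm{Z}_{\lambda\gamma}^2
  = \sum_N \lambda^{\abs{N}} \abs{Z_N}^2 / N!$
  for $\lambda > 0$. The Leibniz rule and the Cauchy-Schwarz inequality,
  with $\sum_{I+J=N} \frac{N!}{I!J!} = 2^{\abs{N}}$, now give
  \begin{align*}
    \norm{X \vee Y}_\gamma^2
    &= \sum_N \frac{1}{N!}
    \bigg| \sum_{I+J=N} \frac{N!}{I!\,J!}\, X_I Y_J \bigg|^2 \\
    &\le \sum_N 2^{\abs{N}} \sum_{I+J=N}
    \frac{\abs{X_I}^2\, \abs{Y_J}^2}{I!\,J!}
    = \norm{X}_{2\gamma}^2\, \norm{Y}_{2\gamma}^2. \qedhere
  \end{align*}
\end{proof}

\subsection{The Deformed Product}

The following is the star product of \cite[Def.~2.9]{sw}, written out on
symmetric tensors.

\begin{definition}
  Let $\Lambda$ be a continuous bilinear form on $V$. Let $P_\Lambda$ be
  the endomorphism of $\Sym(V) \otimes \Sym(V)$ which contracts one vector
  from each side with $\Lambda$ in all possible ways, so that
  \begin{equation}
    \label{eq:P}
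    P_\Lambda(v^k \otimes w^\ell)
    = k\ell\, \Lambda(v,w)\, v^{k-1} \otimes w^{\ell-1}.
  \end{equation}
  With $\mu(X \otimes Y) = X \vee Y$ and $z \in \CC$ we set
  \begin{equation}
    \label{eq:star}
    C_t(X,Y) = \frac{1}{t!}\, \mu\big(P_\Lambda^t (X \otimes Y)\big)
    \qquad \textrm{and} \qquad
    X \star_{z\Lambda} Y = \sum_{t=0}^\infty z^t\, C_t(X,Y).
  \end{equation}
\end{definition}

For $X, Y \in \Sym(V)$ the series terminates. Continuity of $\Lambda$
means that there are $\alpha, \beta \in \mathcal{I}_V$ with
\begin{equation}
  \label{eq:bound}
  \abs{\Lambda(v,w)} \le \norm{v}_\alpha \norm{w}_\beta
  \qquad \textrm{for all } v, w \in V.
\end{equation}

\begin{proposition}
  \label{prop:estimate}
  If \eqref{eq:bound} holds, then
  \begin{equation}
    \label{eq:estimate}
    \sum_{t=0}^\infty R^t\, \norm{C_t(X,Y)}_\gamma
    \le \norm{X}_{2\gamma+R\alpha}\, \norm{Y}_{2\gamma+R\beta}
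  \end{equation}
  for all $R > 0$, all $\gamma \in \mathcal{I}_V$ and all
  $X, Y \in \Sym(V)$.
\end{proposition}
\begin{proof}
  Replacing $(\Lambda, \alpha, \beta)$ by $(R\Lambda, R\alpha, R\beta)$,
  we may assume $R = 1$. Choose a finite-dimensional $W$ with
  $X, Y \in \Sym(W)$, and an $\alpha$-orthonormal basis
  $e_1, \ldots, e_n$ of a complement of the null space of $\alpha$ in $W$.
  Define $a, b\colon W \to \CC^n$ by
  \begin{equation*}
    a_i(v) = \skal{e_i}{v}_\alpha
    \qquad \textrm{and} \qquad
    b_i(w) = \Lambda(e_i, w).
  \end{equation*}
  For $v \in W$ the vector $v - \sum_i a_i(v) e_i$ is $\alpha$-null. Hence
  $\abs{a(v)} = \norm{v}_\alpha$, and \eqref{eq:bound} implies
  $\Lambda(v,w) = \sum_i a_i(v) b_i(w)$ on $W$. Taking
  $v = \sum_i \overline{b_i(w)}\, e_i$ in \eqref{eq:bound} gives
  $\abs{b(w)}^2 \le \abs{b(w)} \norm{w}_\beta$, so
  $\abs{b(w)} \le \norm{w}_\beta$.

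  By \eqref{eq:P} we have $P_\Lambda = \sum_i D_{a_i} \otimes D_{b_i}$ on
  $\Sym(W) \otimes \Sym(W)$. The summands commute, so the multinomial
  formula yields
  \begin{equation*}
    C_t(X,Y) = \sum_{\abs{K}=t} \frac{1}{K!}\, D_a^K X \vee D_b^K Y .
  \end{equation*}
  Applying Lemma~\ref{lem:product}, the Cauchy-Schwarz inequality and
  Lemma~\ref{lem:parseval} in this order, we get
  \begin{align*}
    \sum_{t=0}^\infty \norm{C_t(X,Y)}_\gamma
    &\le \sum_K \frac{1}{K!}
    \norm{D_a^K X}_{2\gamma}\, \norm{D_b^K Y}_{2\gamma} \\
    &\le \bigg( \sum_K \frac{1}{K!} \norm{D_a^K X}_{2\gamma}^2 \bigg)^{1/2}
    \bigg( \sum_K \frac{1}{K!} \norm{D_b^K Y}_{2\gamma}^2 \bigg)^{1/2} \\
    &\le \norm{X}_{2\gamma+\alpha}\, \norm{Y}_{2\gamma+\beta}. \qedhere
  \end{align*}
\end{proof}

This gives \cite[Thm.~2.13]{sw}:

\begin{theorem}[Sch\"otz, Waldmann]
  \label{thm:main}
  For every continuous bilinear form $\Lambda$ on $V$, the product
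  $\star_\Lambda$ is continuous and associative, and so turns $\Sym(V)$
  into a locally convex algebra. For all $X, Y \in \Sym(V)^\cpl$, the
  series $\sum_t z^t C_t(X,Y)$ of the continuously extended $C_t$
  converges absolutely and locally uniformly in $z \in \CC$ to the
  continuously extended product $X \star_{z\Lambda} Y$. In particular,
  $z \mapsto X \star_{z\Lambda} Y$ is entire.
\end{theorem}
\begin{proof}
  By \eqref{eq:estimate}, all $C_t$ and all $\star_{z\Lambda}$ are
  continuous bilinear maps, so they extend continuously to the completion.
  The bound \eqref{eq:estimate} passes to $X, Y \in \Sym(V)^\cpl$ for each
  partial sum by density, and therefore for the whole series. Thus
  $\sum_t z^t C_t(X,Y)$ converges absolutely and uniformly on every disc
  $\abs{z} \le R$ and defines an entire function. By the same bound its
  sum is continuous in $(X,Y)$. It agrees with $X \star_{z\Lambda} Y$ on
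  $\Sym(V)$, hence everywhere.

  Associativity is a well-known algebraic fact, and we recall the
  argument. In formal power series in $s$, with exponentials taken with
  respect to $\vee$, equation \eqref{eq:P} gives
  $\E^{sv} \star_\Lambda \E^{sw} = \E^{s^2\Lambda(v,w)} \E^{s(v+w)}$. Both
  bracketings of $\E^{su} \star_\Lambda \E^{sv} \star_\Lambda \E^{sw}$
  therefore equal
  $\E^{s^2(\Lambda(u,v) + \Lambda(u,w) + \Lambda(v,w))} \E^{s(u+v+w)}$.
  Rescaling $u$, $v$, $w$ independently and comparing coefficients proves
  associativity on powers, which span $\Sym(V)$.
\end{proof}

\section{Examples and a Special Case}
\label{sec:examples}

\subsection{Exponentials and Optimal Constants}

Suppose that \eqref{eq:bound} holds with $\alpha = \beta = \gamma$. Then
Proposition~\ref{prop:estimate} gives
\begin{equation}
  \label{eq:oneform}
  \norm{X \star_{z\Lambda} Y}_\gamma
  \le \norm{X}_{(2+R)\gamma}\, \norm{Y}_{(2+R)\gamma}
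  \qquad \textrm{for } \abs{z} \le R.
\end{equation}
The corresponding bound in \cite[Lem.~2.12]{sw} is
$\frac{4R}{2R-1} \norm{X}_{8R\gamma} \norm{Y}_{8R\gamma}$ for $R > 1/2$.
That lemma also covers non-symmetric tensors, which play no role in the
theorem. On $\Sym(V)$ the estimate \eqref{eq:oneform} is stronger, and in
general it cannot be improved:

\begin{proposition}
  Let $V = \CC$ with its standard inner product $\gamma$, let
  $\Lambda(v,w) = vw$, and let $R, M, c > 0$. If
  $\norm{X \star_{R\Lambda} Y}_\gamma
  \le M \norm{X}_{c\gamma} \norm{Y}_{c\gamma}$
  for all $X, Y \in \Sym(V)$, then $M \ge 1$ and $c \ge 2 + R$.
\end{proposition}
\begin{proof}
  By \eqref{eq:powers}, the series $\exp_\vee(v) = \sum_k v^k/k!$
  converges in $\Sym(V)^\cpl$, and
  $\norm{\exp_\vee(v)}_{c\gamma} = \E^{c\abs{v}^2/2}$. By \eqref{eq:P} and
  continuity,
  $\exp_\vee(v) \star_{R\Lambda} \exp_\vee(v)
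  = \E^{R\abs{v}^2} \exp_\vee(2v)$
  for real $v$. The assumed estimate extends to the completion and gives
  $\E^{(2+R)\abs{v}^2} \le M \E^{c\abs{v}^2}$. Now take $v = 0$ and
  $v \to \infty$.
\end{proof}

\subsection{Hilbert Spaces}

Let $V$ be a Hilbert space. For $\lambda > 0$ write $\norm{\cdot}_\lambda$
for the norm on $\Sym(V)^\cpl$ that comes from $\lambda$ times the inner
product. These norms define the topology. With $\norm{\Lambda}$ the usual
norm of a bounded bilinear form, \eqref{eq:estimate} gives
\begin{equation}
  \label{eq:hilbert}
  \norm{X \star_\Lambda Y}_\lambda
  \le \norm{X}_{2\lambda+\norm{\Lambda}}\,
  \norm{Y}_{2\lambda+\norm{\Lambda}}.
\end{equation}
This also controls the dependence on $\Lambda$:

\begin{proposition}
  Let $\Lambda, \Lambda'$ be bounded bilinear forms on $V$ with
  $\norm{\Lambda' - \Lambda} \le 1$, let $\lambda > 0$, and put
  $\kappa = 2\lambda + \norm{\Lambda} + 1$. Then all
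  $X, Y \in \Sym(V)^\cpl$ satisfy
  \begin{equation}
    \label{eq:lipschitz}
    \norm{X \star_{\Lambda'} Y - X \star_\Lambda Y}_\lambda
    \le 2\, \norm{\Lambda' - \Lambda}\,
    \norm{X}_\kappa\, \norm{Y}_\kappa .
  \end{equation}
\end{proposition}
\begin{proof}
  We may assume $X, Y \in \Sym(V)$ and
  $\Lambda' = \Lambda + \varepsilon\Theta$ with $\norm{\Theta} = 1$ and
  $0 < \varepsilon \le 1$. For $Z \in \Sym(V)$ with
  $\norm{Z}_\lambda \le 1$, the polynomial
  $f(z) = \skal{Z}{X \star_{\Lambda+z\Theta} Y - X \star_\Lambda Y}_\lambda$
  vanishes at $0$. By \eqref{eq:hilbert} it is bounded by
  $2\norm{X}_\kappa \norm{Y}_\kappa$ on the closed unit disc. The Schwarz
  lemma gives
  $\abs{f(\varepsilon)} \le 2\varepsilon \norm{X}_\kappa \norm{Y}_\kappa$,
  and we take the supremum over $Z$.
\end{proof}

Together, \eqref{eq:hilbert} and \eqref{eq:lipschitz} show that
$(\Lambda, X, Y) \mapsto X \star_\Lambda Y$ is jointly continuous, which
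recovers \cite[Thm.~4.1]{sw}.

\end{document}
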